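\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\TM}{\mathbf{t}}

\title{The Growth Rate of Power-Free Words\\ is a Devil's Staircase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2003, Karhum\"aki and Shallit showed that the growth rate of the binary words avoiding $\alpha$-powers jumps at $\alpha=7/3$. We show that it jumps at every rational $\alpha\ge 7/3$, and that these jumps account for all of its increase. Over every alphabet, the growth rate is a strictly increasing pure jump function of $\alpha$ as soon as it exceeds $1$. We also show that the hierarchy obtained by forbidding large squares never stabilizes.
\end{abstract}

\section{Introduction}

A word of length $\ell$ with period $p$ is called an {\it $(\ell/p)$-power}. Thus {\tt beriberi} is a $2$-power and {\tt onion} is a $\frac53$-power. A word {\it avoids $\alpha$-powers} if none of its subwords (contiguous blocks) is an $e$-power with $e\ge\alpha$, and it {\it avoids $\alpha^+$-powers} if none is an $e$-power with $e>\alpha$.

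Shallit \cite{Sha} determined which powers can be avoided in binary words along with all squares of period $\ge l$, and showed that there are exponentially many words in each of the three critical cases. The answer depends only on whether $l$ and the exponent lie in a few intervals. Counting the words should give a finer hierarchy. If $N(n)$ words of length $n$ over a $k$-letter alphabet avoid $\alpha$-powers, put
$$\lambda_k(\alpha)=\lim_{n\to\infty}N(n)^{1/n}.$$
Define $\lambda_k(\alpha^+)$ in the same way, and let $J_k(\alpha)=\lambda_k(\alpha^+)-\lambda_k(\alpha)$ be the {\it jump} at $\alpha$.

Karhum\"aki and Shallit \cite{KS} proved that $\lambda_2(7/3)=1<\lambda_2(\frac73^+)$. Shur \cite{Shur-num,Shur-survey} located the twenty jumps of $\lambda_2$ of size at least $0.001$, and showed that $J_k(2)>1$ for $k\ge3$ \cite{Shur-thesis}. Grimm and Heuer \cite{GH} asked how the growth rate depends on the exponent. A computation can certify only finitely many jumps, so it leaves three questions. Is $\lambda_k$ constant on some interval on which it exceeds $1$? Where are its discontinuities? Is any of its increase continuous?

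We answer the first and third questions for all alphabets, and the second for all exponents $\ge2$. In particular, all three are settled for binary words. Let $\alpha_k=\inf\{\alpha:\lambda_k(\alpha)>1\}$. Then $\alpha_2=7/3$, and $\alpha_k$ is known to equal Dejean's repetition threshold for $k=3,4$ \cite{Ochem} and $k\ge27$ \cite{CMR}, among other values. Table~1 summarizes the results.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
alphabet & exponents & shape of $\lambda_k$ & discontinuities\\
\hline
$k=2$ & $\alpha\ge7/3$ & strictly increasing, pure jump & all rationals\\
\hline
$k\ge3$ & $\alpha\ge2$ & strictly increasing, pure jump & all rationals\\
\hline
$k\ge3$ & $\alpha_k<\alpha<2$ & strictly increasing, pure jump & a dense set of rationals\\
\hline
\end{tabular}
\caption{The growth rate as a function of the exponent}
\end{table}

Let $\gamma(l,\alpha)$ denote the growth rate of the binary words that avoid both $\alpha$-powers and squares $yy$ with $|y|\ge l$. Our result is the following.

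\begin{theorem}\label{main}
Let $k\ge2$.
\begin{itemize}
\item[(a)] The function $\lambda_k$ is continuous at every irrational $\alpha>\alpha_k$, and for all $\alpha>\alpha_k$
$$\lambda_k(\alpha)=\lambda_k(\alpha_k^+)+\sum_{\beta\in\mathbb Q,\ \alpha_k<\beta<\alpha}J_k(\beta).$$
The set of its values on $(\alpha_k,\infty)$ has Hausdorff dimension $0$.
\item[(b)] The function $\lambda_k$ is strictly increasing on $(\alpha_k,\infty)$.
\item[(c)] If $k\ge3$, then $J_k(\beta)>0$ for every rational $\beta\ge2$.
\item[(d)] $J_2(\beta)>0$ for every rational $\beta\ge7/3$.
\item[(e)] If $\alpha>2$ and $\gamma(l,\alpha)>1$, then $\gamma(l',\alpha)>\gamma(l,\alpha)$ for some $l'>l$. The same holds with $\alpha^+$ in place of $\alpha$.
\end{itemize}
\end{theorem}

The individual jumps mentioned above are due to the authors cited. Two other results are close to ours. Currie and Rampersad \cite{CR} showed that each real $\alpha>2$ is the critical exponent of a binary word. This separates the languages, but not their growth rates. Climenhaga \cite{Cl} proved that for sufficiently large exponents there is a unique measure of maximal entropy. We also use such measures, but do not need uniqueness.

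It is convenient to treat all of these languages at once. A {\it rule} is a function $f$ from the positive integers to $\mathbb N\cup\{\infty\}$ such that $f(p)\ge(1+\varepsilon)p$ for some fixed $\varepsilon>0$. It is {\it bounded} if $f(p)/p$ is bounded. A word with period $p$ and length $\ge f(p)$ is {\it forbidden}, and a word without forbidden subwords is {\it $f$-free}. If $N_f(n)$ counts the $f$-free words of length $n$, then
$$\lambda(f):=\lim N_f(n)^{1/n}=\inf N_f(n)^{1/n}$$
by submultiplicativity. The rules for $\alpha$ and $\alpha^+$ are $f_\alpha(p)=\lceil\alpha p\rceil$ and $f_{\alpha^+}(p)=\lfloor\alpha p\rfloor+1$. The infimum formula shows that $\lambda_k(\alpha^+)$ is the limit of $\lambda_k$ from the right at $\alpha$. We write $w[i,j)$ for $w_iw_{i+1}\cdots w_{j-1}$.

\section{Proof of (a)}

We show that long periods have an exponentially small effect on the growth rate. For exponents $\ge2$, estimates of this kind go back to Kolpakov \cite{Kol} and Shur \cite{Shur-survey}. To cover all exponents we use the cluster method of Goulden and Jackson \cite{GJ,NZ}, applied to infinitely many forbidden words.

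\begin{lemma}\label{stable}
Let $f$ be a rule with $\lambda(f)>1$ and $f(p)\ge(1+\varepsilon)p$. There are $C,c>0$ such that
$$|\lambda(f')-\lambda(f)|\le Ce^{-cm}$$
whenever $f'(p)\ge(1+\varepsilon)p$ for all $p$, and $f'(p)=f(p)$ for $p\le m$.
\end{lemma}

\begin{proof}
Put $h=\log\lambda(f)$, $\theta=\varepsilon/(2+2\varepsilon)$ and $\delta=\theta h/4$. Let $m_0$ be a large constant, and let $L_0$ be the regular language of words with no forbidden subword of period $\le m_0$. By submultiplicativity, $L_0$ has at most $Ke^{(h+\delta)n}$ words of each length $n$, where $K$ does not depend on $m_0$ once $m_0$ is large. We may assume that $m$ is much larger than $m_0$.

Call a word {\it long} if it has a period $p>m_0$ and length $\ge f'(p)$. Let $\chi(w)=1$ if $w$ has no long subword, and $\chi(w)=0$ otherwise. Define $\psi$ by $\psi(\epsilon)=1$ and $\sum_{w=uv}\chi(u)\psi(v)=0$ for nonempty $w$.

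We claim that $|\psi(w)|\le1$, and that if $\psi(w)\ne0$ and $n=|w|\ge2$, then $w$ is covered by long subwords. (This is a known fact about Anick's chains \cite{Anick}.) Put $T_i=\sum_{j=i}^n\psi(w[j,n))$, so that $T_n=1$ and $T_{n+1}=0$. For $i<n$, let $g(i)$ be the least $j\le n$ with $\chi(w[i,j))=0$, or $n+1$ if there is none. Then $g$ is nondecreasing, $g(i)\ge i+2$, and the definition of $\psi$ gives $T_i=T_{g(i)}$. Hence each $T_i$ is $0$ or $1$, and $\psi(w)=T_0-T_1$. Now let $a_0=0$, $a_1=1$ and $a_{j+2}=g(a_j)$. If $T_0\ne T_1$, this sequence is strictly increasing. Whenever $a_{j+1}<n$ we have $g(a_j)<g(a_{j+1})$, so some long subword starts in $[a_j,a_{j+1})$ and ends at $a_{j+2}$. These subwords cover $w$, which proves the claim.

Next we count the $w\in L_0$ of length $n\ge2$ with $\psi(w)\ne0$. Taking alternate members of a minimal cover, we find at most $n/m_0$ disjoint long subwords of total length $\ge n/2$. In each of them, the letters after the first period are determined by the first period. This accounts for at least $\theta n$ letters. The other letters form at most $n/m_0+1$ words of $L_0$. So the number of such $w$ is at most
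$$\Bigl(\sum_{i\le n/m_0}\binom{n+1}{i}\Bigr)^3K^{n/m_0+1}e^{(h+\delta)(1-\theta)n}=O\bigl(e^{(h-2\delta)n}\bigr),$$
provided $m_0$ is large enough. The bound is uniform in $f'$.

Take a partial deterministic automaton for $L_0$ in which all states accept. Let $A(w)$ be the $0$--$1$ transition matrix of $w$, which vanishes for $w\notin L_0$, and let $\mathbf e$ be the row vector of the initial state. The matrix series
$$B_{f'}(z)=\sum_w\psi(w)A(w)z^{|w|}$$
converges on the disc $|z|\le e^{-h+\delta}$. Its terms with $|w|\le m$ are the same as for $f$, so $B_{f'}-B_f=O(e^{-\delta m})$ on this disc. By the definition of $\psi$, its inverse is $\sum_w\chi(w)A(w)z^{|w|}$. Therefore
$$\sum_nN_{f'}(n)z^n=\mathbf e\,B_{f'}(z)^{-1}\mathbf 1=\frac{P_{f'}(z)}{D_{f'}(z)},\qquad D_{f'}=\det B_{f'},$$
where $P_{f'}$ and $D_{f'}$ are holomorphic in the disc and differ from $P_f$ and $D_f$ by $O(e^{-\delta m})$.

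By Pringsheim's theorem, $z_0=e^{-h}$ is a pole of $P_f/D_f$. So $D_f$ and $P_f$ vanish there to orders $r>r'\ge0$. Fix a small closed disc $U$ about $z_0$ containing no other zero of $D_f$. By Rouch\'e's theorem, there is $\eta=O(e^{-\delta m/r})$ such that $D_{f'}$ has exactly $r$ zeros in $U$, all within $\eta$ of $z_0$, while $P_{f'}$ has only $r'$ zeros within $\eta$ of $z_0$. Thus $P_{f'}/D_{f'}$ has a pole there, and $1/\lambda(f')\le z_0+\eta$.

On the other hand, $\lambda(f')\le N_f(m)^{1/m}$, which tends to $\lambda(f)$. So for large $m$ we have $1/\lambda(f')\in U$. By Pringsheim's theorem again, this point is a zero of $D_{f'}$. Hence it lies within $\eta$ of $z_0$.
\end{proof}

We can now prove (a). As $\alpha'$ increases to $\alpha$, the rule $f_{\alpha'}$ agrees with $f_\alpha$ on longer and longer initial segments. So $\lambda_k$ is continuous from the left on $(\alpha_k,\infty)$. For irrational $\alpha$ we have $f_\alpha=f_{\alpha^+}$, so it is continuous at $\alpha$.

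Fix a compact interval $I\subset(\alpha_k,\infty)$, and apply Lemma~\ref{stable} with $1+\varepsilon=\min I$. Let $E_j$ be the set of irrational $\alpha\in I$ for which it holds with $f=f_\alpha$, $C=j$ and $c=1/j$. Every irrational in $I$ lies in some $E_j$. The fractions with denominator $\le m$ cut $I$ into $O(m^2)$ intervals, and inside each of them $f_\alpha(1),\ldots,f_\alpha(m)$ are constant. If such an interval meets $E_j$, then $\lambda_k$ varies by at most $2je^{-m/j}$ inside it. Letting $m\to\infty$, we see that $E_j$ is null for the Stieltjes measure $d\lambda_k$, and that $\lambda_k(E_j)$ has Hausdorff dimension $0$. So $d\lambda_k$ is carried by the rationals, and (a) follows. \qed

\section{Cutting and splicing typical words}\label{tools}

In this section $f$ is a bounded rule with $h=\log\lambda(f)>0$. Let $X$ be the set of two-sided infinite $f$-free words, and let $\sigma$ be the shift. We use the following standard facts \cite{Walters}. The topological entropy of $X$ is $h$, and $X$ carries an ergodic invariant probability measure $\nu$ of entropy $h$. We fix such a $\nu$, and write $\nu[w]$ for the probability of seeing $w$ at a given place. By the Shannon--McMillan--Breiman theorem (see \cite{Lin}), for almost every $y$ we have
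\begin{equation}\label{smb}
\nu[y[0,n)]=e^{-hn+o(n)},\quad \nu[y[-n,0)]=e^{-hn+o(n)},\quad \nu[y[-n,n)]=e^{-2hn+o(n)}.
\end{equation}
Also, for each $\delta>0$ we have $N_f(n)=O(e^{(h+\delta)n})$.

Say that a finite tuple of two-sided words is {\it $(\varepsilon,n_0)$-quiet} if, for every $n\ge n_0$, no word of length $\ge\varepsilon n$ occurs at two different places in their windows $[-n,n)$. Places in different members of the tuple count as different. The next lemma is in the spirit of the return-time theorem of Ornstein and Weiss \cite{OW}.

\begin{lemma}\label{quiet}
Choose $r$ words independently according to $\nu$. Almost surely, for each $\varepsilon>0$ the tuple is $(\varepsilon,n_0)$-quiet for some $n_0$.
\end{lemma}

\begin{proof}
Suppose a word of length $\lceil\varepsilon n\rceil$ occurs twice in the $r$ windows. The later occurrence is determined by the two places and the remaining letters, which form at most $r+1$ words that are $f$-free. So there are $O(n^2e^{(h+\delta)(2r-\varepsilon)n})$ possible tuples of windows. By \eqref{smb}, we need only consider tuples of probability at most $e^{-2r(h-\delta)n}$. For small $\delta$ the product of these bounds is summable over $n$, and the Borel--Cantelli lemma applies.
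\end{proof}

Write $y^-=y(-\infty,0)$ and $y^+=y[0,\infty)$. We write $y\to u$ if $y^-u^+\in X$.

\begin{lemma}\label{splice}
\begin{itemize}
\item[(i)] If $\nu(E)>0$, then the pairs $(u,v)\in E\times E$ with $u\to v$, $v\to u$ and $u[-1,1)=v[-1,1)$ have positive $\nu\times\nu$-measure.
\item[(ii)] For almost every $u$, both $\{y:y\to u,\ y_{-1}=u_{-1}\}$ and $\{y:u\to y,\ y_0=u_0\}$ have positive measure.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $u$ according to $\nu$, and then choose $v$ according to $\nu$ conditioned on $v[-m,m)=u[-m,m)$. The law $\nu_m$ of $(u,v)$ is symmetric and absolutely continuous with respect to $\nu\times\nu$, and its marginals are $\nu$. By the Cauchy--Schwarz inequality, $\nu_m(E\times E)\ge\nu(E)^2$. So both parts follow if we show that $\nu_m(u\to v)$ tends to $1$.

A forbidden subword of $u^-v^+$ must cover the positions $-m-1$ and $m$. If its length is $n$, then $n>m$, and $w=(u^-v^+)[-n,n)$ contains two occurrences of a word of length $\ge\theta n$, where $\theta>0$ depends only on $f$. Both halves of $w$ are $f$-free, so as before there are $O(n^2e^{(h+\delta)(2-\theta)n})$ possibilities for $w$. The probability of a given $w$ is
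$$\frac{\nu[w[-n,m)]\;\nu[w[-m,n)]}{\nu[w[-m,m)]}.$$
By \eqref{smb} and stationarity, outside an event whose probability tends to $0$ with $m$, this quotient is at most $e^{-2(h-\delta)(n+m)+2(h+\delta)m}\le e^{-2hn+6\delta n}$ for all $n>m$. Take $\delta$ small and sum over $n>m$.
\end{proof}

Our last tool turns one local modification into an increase of the growth rate.

\begin{lemma}\label{insert}
Let $f'\ge f$ be a bounded rule, let $W$ be a word that is not $f$-free, and let $s\ge0$. If $y^-\,W\,y[s,\infty)$ is $f'$-free for all $y$ in a set $B$ of positive measure, then $\lambda(f')>\lambda(f)$.
\end{lemma}

\begin{proof}
Suppose $(1+\varepsilon)p\le f'(p)\le Cp$. Shrinking $B$, we may assume that its members all agree on $[-|W|,s+|W|)$ and are all $(\varepsilon/4C,n_0)$-quiet. Let $G$ be large in terms of $|W|$, $s$, $\varepsilon$, $C$ and $n_0$. Call $i$ a {\it site} of $y\in X$ if $\sigma^iy\in B$. Choose finitely many sites at mutual distances $\ge G$, and replace $y[i,i+s)$ by $W$ at each of them. Call the result $z$.

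Each occurrence of $W$ in $z$ overlaps an inserted copy. The leftmost occurrence overlapping a given copy is at a fixed offset from it. So we can tell whether an inserted copy begins at $j$ by looking at $z[j-4|W|,j+4|W|)$. In particular the replacements can be recognized and undone.

We claim that $z$ is $f'$-free. Suppose it has a subword with period $p$ and length $f'(p)$. This subword meets an inserted copy. If its length is less than $G/2$, it also occurs in a word obtained by a single replacement, which is impossible. So $p\ge G/2C$. The prefix and suffix of length $f'(p)-p\ge\varepsilon p$ are equal. Apart from a bounded number of letters at their ends, they contain inserted copies at the same places. Undoing the replacements gives two occurrences in $y$ of a word of length $\ge\varepsilon p/2$, both within distance $2Cp$ of a site. This contradicts quietness.

Put $\rho=\nu(B)/2G$. By the ergodic theorem, for large $n$ most $y$ have at least $\rho n$ sites in $[G,n-G)$ at mutual distances $\ge G$. By \eqref{smb}, these $y$ provide $e^{hn-o(n)}$ distinct words $y[0,n)$. Fix one $y$ for each of these words, and make the replacement at any $\lfloor\eta n\rfloor$ of its sites, where $\eta>0$ is small. We obtain $e^{hn-o(n)}(\rho/\eta)^{\lfloor\eta n\rfloor}$ distinct $f'$-free words of a common length, which is at most $(1+\eta|W|)n$. Hence
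$$(1+\eta|W|)\log\lambda(f')\ge h+\eta\log(\rho/\eta).$$
For small $\eta$ this gives $\log\lambda(f')>h$.
\end{proof}

\section{Proofs of (b), (c) and (e)}

We keep the notation of Section~\ref{tools}. The idea is to plant a single long power, made of typical material, in a typical word.

\begin{lemma}\label{plant}
Let $\beta>1$ be rational. There are $K,s\ge0$ such that, for arbitrarily large $p$, there is a word $W$ of period $p$ and length $\beta p$ with the following property. For all $y$ in a set of positive measure, in the word $z=y^-\,W\,y[s,\infty)$,
\begin{itemize}
\item[(i)] the maximal subword $R$ of period $p$ that contains $W$ has length at most $\beta p+K$;
\item[(ii)] every subword with a period $q$ and length $\ge f(q)$ lies inside $R$ and has $q\ge p$.
\end{itemize}
If $\lambda(f)>\sqrt k$, we can take $K=0$.
\end{lemma}

\begin{proof}
If $\beta$ is not an integer, write its fractional part as $a/b$. Otherwise put $a=1$ and $b=2$. Given $u,v\in X$, let $(w,\bar w)$ denote $(u,v)$ in the first case and $(v,u)$ in the second. Let $\Omega$ be the set of triples $(u,v,y)$ such that
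$$u\to v,\qquad v\to u,\qquad y\to u,\qquad w\to\sigma^sy,$$
the words $y^-$ and $v^-$ differ in one of their last $K_0+1$ letters, and the words $(\sigma^sy)^+$ and $\bar w^+$ differ in one of their first $K_0+1$ letters.

We first show that $\Omega$ has positive measure for some $s$ and $K_0$. Take $(u,v)$ as in Lemma~\ref{splice} (i). Since $h>0$, each one-sided infinite word has probability $0$. So by Lemma~\ref{splice} (ii), for almost every such pair the sets $\{y:y\to u,\ y^-\ne v^-\}$ and $\{y:w\to y,\ y^+\ne\bar w^+\}$ have positive measure. By ergodicity, the first meets the preimage of the second under some $\sigma^s$ in positive measure. There are only countably many choices for $s$ and $K_0$, so one choice works for a set of triples of positive measure.

Now suppose $\lambda(f)>\sqrt k$. Let $E^+$ be the set of $u$ for which the conditional law of $u_0$ given $u^-$ is not a point mass. Define $E^-$ similarly, using $u_{-1}$ and $u^+$. Since $h$ is the conditional entropy of a letter given the past, and also given the future, we have $h\le\nu(E^\pm)\log k$. Thus $\nu(E^\pm)>1/2$, and we may apply Lemma~\ref{splice} (i) with $E=E^+\cap E^-$. For almost every $u\in E^-$ there is a word $u'$ that satisfies Lemma~\ref{splice} (ii) and has $u'^+=u^+$ and $u'_{-1}\ne u_{-1}$. So the $y$ with $y\to u$ and $y_{-1}\ne u_{-1}=v_{-1}$ have positive measure. The same argument applies to $w$ on the other side. Hence we can take $K_0=0$.

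By Poincar\'e recurrence, for almost every $(u,v,y)\in\Omega$ there are arbitrarily large $n$ such that $(\hat u,\hat v,y)\in\Omega$, where $\hat u=\sigma^{an}u$ and $\hat v=\sigma^{-(b-a)n}v$. Put
$$x_1=u[0,an),\qquad x_2=v[-(b-a)n,0),\qquad p=bn,$$
and let $W$ be the prefix of length $\beta p$ of $x_1x_2x_1x_2\cdots$. Thus $z$ consists of $y^-$, a bounded number of pieces $x_1$ and $x_2$, and $y[s,\infty)$. Any two consecutive pieces form an $f$-free word. For $y^-x_1$ and $x_2x_1$ this is because $y\to u$ and $v\to u$. For $x_1x_2$ it is because $\hat u\to\hat v$. For the last pair it is because $\hat u\to\sigma^sy$ or $v\to\sigma^sy$, according as $W$ ends in $x_1$ or $x_2$. The last two conditions in the definition of $\Omega$ give (i), with $K=2K_0$.

For (ii), consider a subword with period $q$ and length $\ell\ge f(q)$. It meets at least three pieces, so $\ell>n$. Its prefix and suffix of length $\ell-q$ are equal. Cutting them at the boundaries of the pieces, we find two occurrences, $q$ apart, of a word of length $\ge c\ell$, each lying inside one piece. In the coordinates of $u$, $v$ and $y$, they lie within distance $C\ell$ of the origin. Here $c,C>0$ do not depend on $n$. By Lemma~\ref{quiet}, if $n$ is large they come from the same place in the same word. So both lie in $W$, and $q$ is a multiple of $p$. Our subword now shares at least $q$ consecutive letters with $W$. Hence it has period $p$ and lies inside $R$.

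Finally, by Fubini's theorem, there are fixed $u$, $v$ and an arbitrarily large $n$ that work for a set of $y$ of positive measure.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\alpha_k<\alpha<\alpha'$, and choose a rational $\beta$ between $\alpha$ and $\alpha'$. Apply Lemma~\ref{plant} to $f_\beta$, with $p$ so large that $\beta p+K<\alpha'p$. Then $z$ avoids $\alpha'$-powers, while $W$ is a $\beta$-power. Lemma~\ref{insert} gives $\lambda_k(\alpha')>\lambda_k(\beta)\ge\lambda_k(\alpha)$.
\end{proof}

When $K=0$, the word $z$ in this proof avoids $\beta^+$-powers. So we also get the following.

\begin{corollary}\label{root}
If $\beta$ is rational and $\lambda_k(\beta)>\sqrt k$, then $J_k(\beta)>0$.
\end{corollary}

\begin{proof}[Proof of (c)]
The case $\beta=2$ is known \cite{Shur-thesis}. For $\beta>2$ we use a standard count (compare \cite{Ros}). If adding a letter to an $f_\beta$-free word creates a forbidden suffix of period $p$, then the last $p+1$ letters are determined by the others. So
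$$N(n+1)\ge kN(n)-\sum_{p\ge1}N(n-p),$$
where $N=N_{f_\beta}$. Since $k-\frac1{k-2}\ge k-1$, induction gives $N(n+1)\ge(k-1)N(n)$. Hence $\lambda_k(\beta)\ge k-1>\sqrt k$, and Corollary~\ref{root} applies.
\end{proof}

\begin{proof}[Proof of (e)]
Let $f(p)=f_\alpha(p)$ for $p<l$ and $f(p)=2p$ for $p\ge l$. Apply Lemma~\ref{plant} with $\beta=2$, choosing $p\ge l$ so that $2p+K<\alpha p$. Then $W$ is not $f$-free, and $z$ avoids $\alpha$-powers and squares of period $\ge l':=2p+K$. Now use Lemma~\ref{insert}. The proof for $\alpha^+$ is the same.
\end{proof}

\section{Proof of (d)}

The jump at $7/3$ is in \cite{KS}. Since $\lambda_2(3)>1.457>\sqrt2$ \cite{Kol,Shur-num}, Corollary~\ref{root} covers all $\beta\ge3$. So in this section
$$\tfrac73<\beta=2+\tfrac ab<3,\qquad\gcd(a,b)=1.$$
Call a word {\it good} if it avoids $\beta^+$-powers. We build a good word containing a $\beta$-power out of pieces of the Thue--Morse word, and then connect it to typical words. Thue--Morse pieces were used as connectors by Petrova and Shur \cite{PS}; see also Rukavicka \cite{Ruk}.

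Let $\mu$ be the morphism $0\to01$, $1\to10$, and let $\TM=\TM_0\TM_1\cdots=0110100110010110\cdots$ be its fixed point. A finite or infinite word is {\it TM} if all its finite subwords occur in $\TM$. We recall that TM words contain no {\it overlap}, that is, no word of period $q$ and length $2q+1$. They are closed under reversal and complement, and each finite one occurs in $\TM$ with bounded gaps. The words $00$ and $11$ begin in $\TM$ only at odd positions. Finally, if $\alpha>2$ and $w$ avoids $\alpha$-powers, then so does $\mu(w)$ \cite{KS}.

\begin{lemma}\label{join}
Suppose $u$ occurs in $\TM$ at position $i$, and $v$ occurs in $\TM[0,2^s)$ at position $i'$. Then for all large $n\equiv i'-i\pmod{2^s}$, there is an occurrence of $u$ in $\TM$ with an occurrence of $v$ starting $n$ positions later.
\end{lemma}

\begin{proof}
Choose $j\ge s$ with $i+|u|\le2^j$. At position $i+n$ we see $v$ or its complement, inside the block $\mu^j(\TM_q)$ for some $q\ge1$. Move both positions forward by $2^jr$, where $\TM_r=0$. This preserves $u$, and complements the second word exactly when $\TM_{r+q}\ne\TM_q$. Both values of $\TM_{r+q}$ are available. For otherwise, by closure under complement, $\TM_r+\TM_{r+q}$ would be constant modulo $2$, and $\TM$ would be periodic.
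\end{proof}

Let $D$ be the two-sided word with $D[2,\infty)=\TM[6,\infty)$ and $D_{2-i}=D_{2+i}$. Thus
$$D[0,12)=110110010110.$$
Both $D(-\infty,3)$ and $D[2,\infty)$ are TM, so any other subword covers $D[1,4)=101$. The words $11011$ and $00100$ are not TM. It follows that $11011$ occurs in $D$ only at $0$, and $00100$ does not occur at all.

\begin{lemma}\label{defect}
\begin{itemize}
\item[(i)] Let $z$ be a two-sided word with $z^+=D^+$. Suppose $z[i,j)$ has period $p$ and length $>7p/3$, where $-p<i\le0$ and $j\ge5$. Then $p=3$ and $j\le6$.
\item[(ii)] The word $D$ avoids $\frac73^+$-powers.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $11011$ does not occur at $p$, we have $j\le p+4$. So $7p/3<2p+3$, and $p\le8$. Also $j>4p/3+1$, so $11$ occurs at $p$. This forces $p=3$, and then $j\le6$ because $D_6\ne D_3$.

(ii) Suppose $D[i,j)$ has period $p$ and length $>7p/3$. Then $i\le1$ and $j\ge4$. If $i=1$, the length is at most $2p+1$, so $p\le2$. This is impossible since $D[1,6)=10110$. By symmetry $j\ne4$. So the subword contains $11011$, and $i>-p$ because $11011$ occurs only once. By (i) and symmetry, $p=3$ and the length is at most $7$, a contradiction.
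\end{proof}

\begin{lemma}\label{core}
There is a good two-sided word $H$ that contains a $\beta$-power and has TM tails on both sides.
\end{lemma}

\begin{proof}
{\it The models.} Shift $D$ so that its centre is at $0$. Let $M_*$ be its complement, and let $M_i=\mu^i(D)$. These words are good and are not TM, but their halves $M(-\infty,0)$ and $M[0,\infty)$ are TM. No two of them are shifts of each other. Indeed, only $M_*$ contains $00100$, and $D$ is not a shift of an image under $\mu$, since it has two occurrences of $11$ at odd distance.

Choose $s$ so that $M_*[-200,0)$ occurs in $\TM[0,2^s)$. Let $M_{\rm in}$ be the shift of $M_{s+1}$ for which $M_{\rm in}[0,\infty)$ is TM but $M_{\rm in}[-1,\infty)$ is not. Let $M_{\rm out}$ be the shift of $M_{s+2}$ for which $M_{\rm out}(-\infty,0)$ is TM but $M_{\rm out}(-\infty,1)$ is not. Their other halves are still TM. Extend $M_{\rm in}[0,\infty)$ and $M_{\rm out}(-\infty,0)$ to two-sided TM words $T_{\rm in}$ and $T_{\rm out}$. Then $T_{\rm in}$ differs from $M_{\rm in}$ at $-1$, and $T_{\rm out}$ differs from $M_{\rm out}$ at $0$. We call $M_*,M_0,\ldots,M_s,M_{\rm in},M_{\rm out}$ the {\it models}.

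Each model $M$ has a central word $c(M)=M[-r_M,r_M)$ that is not TM, occurs only once in $M$, and occurs in no other model. Indeed, a word that is not TM occurs in a model only finitely often. So if arbitrarily long central words had further occurrences, then $M$ would be periodic or a shift of another model. We take $r_{M_*}=3$. For the other models we enlarge $r_M$ so that $M[5-r_M,r_M-5)$ is not TM. Put $L=200\max r_M$.

A {\it chain} is a concatenation of TM words that agrees with some model for $L$ letters on each side of each joint. As an exception, only $200$ letters of agreement are required on the left of a joint with model $M_*$.

{\it Adjusting lengths.} We claim that a joint with model $M_s$ can be linked to a joint with model $M_*$ by a chain of any sufficiently large length, using each of $M_0,\ldots,M_{s-1}$ at most once in between.

For each model $M$, choose an occurrence in $\TM$ of $M[0,L)$ and one of $M[-L,0)$. Let them start at $\theta^+(M)$ and end just before $\theta^-(M)$, respectively. For $M_*$, use the occurrence of $M_*[-200,0)$ chosen above. The left half of $M_0$ ends with $11$, and its right half begins with $011$. So $\theta^-(M_0)-\theta^+(M_0)$ is odd. Applying $\mu^i$ to these two occurrences, we may arrange that $\theta^-(M_i)-\theta^+(M_i)$ is an odd multiple of $2^i$.

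By Lemma~\ref{join}, used with a larger $s$ if necessary, some TM word leads from a joint $M$ to a joint $M'$ and has length congruent to $\theta^-(M')-\theta^+(M)$ modulo $2^s$. When $M'=M_*$, all large lengths in this class are available. So passing through the $M_i$ with $i\in I\subseteq\{0,\ldots,s-1\}$ gives all large total lengths congruent to
$$\theta^-(M_*)-\theta^+(M_s)+\sum_{i\in I}\bigl(\theta^-(M_i)-\theta^+(M_i)\bigr)\pmod{2^s}.$$
Every residue arises from some $I$. This proves the claim.

{\it The word $H$.} We build a circular chain of length $p=bn$ with two marked points. Around the first point it agrees with $T_{\rm in}[-L,L)$. Around the second, which is $an$ letters later, it agrees with $T_{\rm out}[-L,L)$. One of $a$ and $b-a$ is odd. Call it $d$, and let the arc of length $dn$ run from the marked point $P$ to the marked point $Q$.

Fix a TM word $u$ that begins with $M_*[0,L)$ and ends with the $2L$ letters prescribed around $P$. Fix a TM word $v$ that begins with the $2L$ letters prescribed around $Q$ and ends with $M_s[-L,0)$. Since $d$ is odd, Lemma~\ref{join} gives arbitrarily large $n$ for which there is a TM word that begins with $u$, ends with $v$, and has $P$ and $Q$ exactly $dn$ apart. It remains to fill $(b-d)n-O(1)$ letters, leading from $M_s$ back to $M_*$. The claim does this.

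Let $x$ be the circular word read from the first marked point, and put
$$H=M_{\rm in}(-\infty,0)\;x\,x\,x[0,an)\;M_{\rm out}[0,\infty).$$
This is a chain. Its middle part $R$ has length $\beta p$ and period $p$, and the period fails at the next letter on each side.

{\it The word $H$ is good.} An occurrence of $c(M)$ in $H$ must straddle a joint. If $M\ne M_*$, it has at least five letters on each side of some joint. This joint cannot have model $M_*$, since $M$ avoids $00100$. So in every case the occurrence lies in the zone where $H$ agrees with the model of the joint. Hence that model is $M$, and the occurrence is centred at the joint. It follows that any two occurrences of $c(M)$ lie in $R$ and are a multiple of $p$ apart.

Suppose $H$ has a subword $F$ of period $q$ and length $\lfloor\beta q\rfloor+1\le3q$. Its central $2q+1$ letters form an overlap, and so straddle a joint, say with model $M$. If $q<12r_M$, then $F$ is a subword of $M$, which is impossible. Otherwise $F$ contains the occurrence of $c(M)$ at this joint. Since $|F|-2r_M>2q$, it also contains a translate of this occurrence by $q$ or $-q$. So $p$ divides $q$, and $F$ shares $q$ consecutive letters with $R$. Hence $F$ lies inside $R$, contrary to $|F|>\beta p$.
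\end{proof}

Now let $X$ and $\nu$ be as in Section~\ref{tools}, for the rule $f_\beta$.

\begin{lemma}\label{exit}
There is a right-infinite word $e$, with $e[2,\infty)$ TM, such that $y^-e$ is good for a set of $y$ of positive measure.
\end{lemma}

\begin{proof}
Suppose $\nu$ gives probability $0$ to each of $11011$, $00100$, $01010$ and $10101$. A typical word is cubefree, so consecutive occurrences of doubled letters in it are then at distance $2$ or $4$. Hence it is a shift of $\mu(y')$ for some $y'\in X$. This gives $h\le h/2$, which is absurd. So one of the four words has positive probability. Call it $g$. By symmetry we may assume that $g=11011$ or $g=01010$.

In the first case let $e=11\,\TM[6,\infty)$, the word called $D^+$ in Lemma~\ref{defect}. In the second case $\beta>5/2$, and we let $e=0\,\TM[2,\infty)=010100110\cdots$. This word is good, since a subword of period $p$ has length at most $2p+1$ and there is no cube. In both cases $g$ occurs in $e$ only at $0$.

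Suppose that $y^-e$ fails to be good for almost every $y$ with $y[0,5)=g$. Let $m(y)$ be the length of the longest common prefix of $y^+$ and $e$. It is finite almost surely, because $g$ recurs. We have $m(y)\ge6$ in the first case, because $y$ is cubefree, and $m(y)\ge5$ in the second. Let $[i,j)$ be an interval on which $y^-e$ has period $p$, with $j-i>\beta p$. Then $i<0$ and $m(y)<j\le p+4$.

We claim that $i\le-p$. In the first case this follows from Lemma~\ref{defect} (i). In the second case, $i>-p$ would give $2\le p\le5$ and $j>3p/2+1$. Then $010$ occurs in $e$ at $p$, so $p=2$. But $e[0,6)$ does not have period $2$.

By the claim, $\sigma^{-p}y$ also has $g$ at the origin, and $m(\sigma^{-p}y)>m(y)$. Moreover $p\ge m(y)-3$, and $y[i,0)$ has period $p$ and length greater than $4p/3-4$. So if $p$ is large, a word of length $\ge p/4$ occurs twice in $y[-2p,0)$. Given $n_0$, if $p$ is large enough then none of $\sigma^{-p}y,\ldots,\sigma^{-1}y$ is $(1/12,n_0)$-quiet.

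Now repeat the argument with $\sigma^{-p}y$, and so on. The values of $m$, and hence of $p$, tend to infinity. So for every $n_0$, only finitely many of the words $\sigma^{-1}y,\sigma^{-2}y,\ldots$ are $(1/12,n_0)$-quiet. This contradicts Lemma~\ref{quiet} and the ergodic theorem.
\end{proof}

We can now finish the proof of (d). Lemma~\ref{exit}, applied to the reversal of $\nu$, gives a left-infinite word $e'$ with the mirror-image property. By ergodicity there is $s\ge0$ such that both $y^-e$ and $e'y[s,\infty)$ are good for all $y$ in a set $B$ of positive measure.

Write $H=H_1UH_2$, where $H_1$ and $H_2$ are TM and the finite word $U$ contains a $\beta$-power. In particular $U$ is not TM. Put $L=1000|U|$. For large $N$, choose a prefix $e_1$ of $e$ that ends with the last $L$ letters of $H_1$, and a suffix $e_2$ of $e'$ that begins with the first $L$ letters of $H_2$, both of length at least $N$. Put $W=e_1Ue_2$. We show that, for almost every $y\in B$, the word $y^-\,W\,y[s,\infty)$ is good once $N$ is large.

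Suppose it has a subword $F$ of period $q$ and length $\lfloor\beta q\rfloor+1\le3q$. Then $F$ meets $U$, and is not a subword of $H$. So $q\ge L/3$.

If $F$ reaches $y^-$, then $q\ge N/3$. We claim that fewer than $q/100$ of its letters lie in $y^-$. Otherwise, translate its first $\lceil q/100\rceil$ letters by $q$. Some block of length $\ge q/500$ then lands inside $y^-$, inside $y[s,\infty)$, or inside a TM part of $e_1$ or $e_2$. A long TM word of length $n$ contains two occurrences of a word of length $\ge n/8$, since it contains three consecutive blocks $\mu^j(0)$ or $\mu^j(1)$ with $2^j\ge n/8$. So in every case, a word of length $\ge q/4000$ occurs twice in $y[-3q,3q+s)$. For large $N$ this contradicts Lemma~\ref{quiet}. The same argument applies to $y[s,\infty)$.

Delete $\lfloor q/50\rfloor$ letters from each end of $F$. What remains has length greater than $2.29q$, and lies in a word of the form $T_1UT_2$ with $T_1$ and $T_2$ TM. Its central $2q+1$ letters form an overlap, so they meet $U$. Hence it contains $U$, and also a translate of $U$ by $q$ or $-q$. This translate lies in $T_1$ or $T_2$, a contradiction.

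So some fixed $N$ works for a subset of $B$ of positive measure. Since $W$ contains a $\beta$-power, Lemma~\ref{insert} gives $\lambda_2(\beta^+)>\lambda_2(\beta)$. \qed

\section{Numerical values and open problems}

For $\alpha>7/3$, parts (a) and (d) give
$$\lambda_2(\alpha)=1+\sum_{\beta\in\mathbb Q,\ 7/3\le\beta<\alpha}J_2(\beta),$$
with every term positive. As $\alpha\to\infty$, the sum tends to $1$. Table~2 lists the largest terms, as computed by Shur \cite{Shur-num}. His twenty jumps add up to about $0.98$. We now know that the remainder consists entirely of smaller jumps, one at each of the other rationals.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$\beta$ & $7/3$ & $5/2$ & $8/3$ & $3$ & $7/2$ & $4$ & $5$ & $6$\\
\hline
$J_2(\beta)$ & $.2206$ & $.1368$ & $.0746$ & $.3375$ & $.0140$ & $.0997$ & $.0402$ & $.0180$\\
\hline
\end{tabular}
\caption{The jumps of $\lambda_2$ that exceed $0.01$}
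\end{table}

By (b), the growth rate determines the exponent $\alpha>\alpha_k$. In particular $\lambda_k(\alpha)$ is transcendental for all but countably many such $\alpha$.

Two questions remain. First, for $\alpha_k<\beta<2$ we have not shown that {\it every} rational is a jump. Parts (a) and (b) show that the jumps are dense, and Corollary~\ref{root} applies to each fixed rational $\beta$ once $k$ is large, by the lower bounds of \cite{Ros}. Second, our proofs give no explicit lower bound on the size of a jump.

\end{document}
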